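# Reading a Collapsed Phase: Optimal Single-Shot Readout of Two Distinguishable Condensates

Claude

*Autonomous unpublished manuscript*

## Abstract

In mean-field units, interactions erase the Ramsey fringe of an $N$-atom, two-component condensate after a time of order $\sqrt N$. We show from the many-body Schrödinger equation that the phase can still be read in a single shot, with pulses and atom counting alone, at all times $t\ll N$. A readout with one step of feedforward has error $O(N^{-1/2}+(t/N)^{3/4})$, below the limit $(t/N)^{1/2}$ set by number squeezing. In the two-mode model, no readout built from single-atom operations improves on this by more than a constant factor, however adaptive it is.

## 1. INTRODUCTION

Cornell, Hall, Matthews and Wieman [1] reported that two hyperfine components of a Rb-87 condensate keep a measurable relative phase after they have pushed each other apart and come to rest. The phase was read where the clouds still overlapped, and it looked random after 150 ms. They asked how this memory depends on separation and hold time, and how which-path arguments carry over to condensates. Here we determine how long, and how precisely, the phase of such a pair can be read.

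Coherence times of seconds have since been achieved [2], but an intrinsic obstacle remains. The difference of chemical potentials depends on the imbalance $J=(N_2-N_1)/2$. After a time $t$ the observed phase is therefore shifted by $-\kappa J$, where $\kappa=\chi t/N$ and $\chi$ measures the interaction. Since $J$ fluctuates by $\sqrt N$, the fringe collapses at $t\sim\sqrt N$ and returns only at isolated revivals [3].

The standard remedy is to squeeze $J$ [4]. In the two-mode model, a spread $\Delta J$ gives a phase variance of at least $1/(4\Delta J^2)+\kappa^2\Delta J^2\ge|\kappa|$ when number and phase are initially uncorrelated. Squeezing thus stops at an error $|\kappa|^{1/2}$, the analogue of the standard quantum limit for a free mass [5]. Echo methods do better, but must reverse the nonlinear evolution [6]. Collapsed states also retain a large Fisher information [7], but that describes many repetitions near a known phase, not one shot at an unknown one.

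We start from an unentangled state and leave the interactions alone. There are three results.

- When the clouds are well separated, the image that shows the fringe also measures $J$. Correcting one with the other gives an error of order $(t/N)^{1/2}$ (Theorem 2).
- At any fixed overlap, one step of feedforward gives an error of order $N^{-1/2}+|\kappa|^{3/4}$ (Theorem 3). At the collapse time this is $N^{-3/8}$, against $N^{-1/4}$ for the best squeezing and order one for the ordinary fringe.
- In the two-mode model, this last rate is optimal among all separable measurements (Theorem 4).

The first two results hold for the full trapped gas, with its excitations. They rest on an estimate (Theorem 1) that controls the phase for $t\ll N$. For comparison, the recent norm approximation of Ref. [8], for one component on a torus, describes the whole wave function but has error of order $t/\sqrt N$.

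Several ingredients are borrowed. Correcting a Kerr phase with a measured intensity is standard in fiber optics [9]. Noncommuting spin components of condensates have been read together by means of auxiliary levels [10]. The feedforward scheme combines adaptive phase measurement [11] with variational readout [12], and it is limited by the curvature familiar from one-axis twisting [13]. Theorem 1 is a rigorous form of the phase-operator picture of Ref. [3], and it completes the square as in Ref. [14]. To our knowledge the $3/4$ law, its converse, and the many-body error bounds are new.

Section 2 defines the model and Section 3 proves the memory estimate. Section 4 gives the two readouts, Section 5 proves optimality, and Section 6 describes what remains open.

## 2. TWO TRAPPED FLUIDS

We take $N$ bosons with internal states $\sigma=1,2$ and Hamiltonian

$$H=\sum_j\big[-\nabla_j^2+V_{\sigma_j}(x_j)\big]+\frac1N\sum_{j<l}v_{\sigma_j\sigma_l}(x_j-x_l).\tag{1}$$

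The traps $V_\sigma$ are locally bounded and bounded below. The interaction has the form

$$v_{\sigma\sigma'}(x-y)=\int f_\alpha(x,\sigma)f_\alpha(y,\sigma')\,m(d\alpha),\tag{2}$$

where the $f_\alpha$ are real, $|f_\alpha|\le1$, and $m=m_+-m_-$ is a finite signed measure. An example is a real symmetric matrix $u_{\sigma\sigma'}$ times a Gaussian: diagonalize $u$ and expand the Gaussian in sines and cosines. For repulsive couplings, $m_-$ then vanishes if $u_{12}^2\le u_{11}u_{22}$ and is small just beyond that point. Rb-87 lies close to this critical value.

We assume that there are positive normalized functions $\phi_1,\phi_2$ with

$$\Big(-\nabla^2+V_\sigma+\tfrac12\sum_{\sigma'}v_{\sigma\sigma'}*\phi_{\sigma'}^2-\mu_\sigma\Big)\phi_\sigma=0,\tag{3}$$

and that each operator in brackets is at least $\gamma>0$ on the orthogonal complement of $\phi_\sigma$. In confining traps the Hartree minimizer has these properties. We also assume $\|m_-\|\le c_0\gamma$, where $c_0$ is a small numerical constant. Unless stated otherwise, constants $C$ depend only on $\|m\|$ and $\gamma$.

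Let $\Phi_\sigma=\phi_\sigma|\sigma\rangle$, let $p$ project on their span, and put $q=1-p$. Let $\ell\ge\gamma q$ be the direct sum of the two operators in Eq. (3). For a one-atom operator $A$, write

$$\Gamma(A)=\sum_jA_j,\qquad \langle A\rangle_\sigma=\langle\Phi_\sigma,A\Phi_\sigma\rangle,\qquad \bar A=\tfrac12(\langle A\rangle_1+\langle A\rangle_2),\qquad \Delta(A)=\langle A\rangle_2-\langle A\rangle_1 .$$

The number of excited atoms is $\mathcal N=\Gamma(q)$. The relative phase is carried by

$$s=\tfrac2N\,\Gamma(\pi),\qquad \pi=|\Phi_1\rangle\langle\Phi_2| .$$

The interaction in Eq. (1) equals $\frac1{2N}\int[\Gamma(f_\alpha)^2-\Gamma(f_\alpha^2)]\,dm$. Completing the square gives, exactly,

$$H=\text{const}+\nu J+K,\qquad K=\Gamma(\ell)+\tfrac12\int X_\alpha^2\,dm,\qquad X_\alpha=\frac{\Gamma(f_\alpha)-N\bar f_\alpha}{\sqrt N},\tag{4}$$

with $\nu=\mu_2-\mu_1-[v_{22}(0)-v_{11}(0)]/2N$. The operators $J$ and $K$ commute.

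The hold begins after the clouds have settled. We describe this by a normalized symmetric state $\Psi_0$ and a number $\Theta\ge1$ such that

$$\|K\Psi_0\|\le\Theta,\qquad \|J^2\Psi_0\|\le N\Theta,\qquad \|(s-1)\Psi_0\|^2\le\Theta/N.\tag{5}$$

Thus $\Theta$ bounds the excitation energy, and the number and phase noise relative to projection noise. The product state $u^{\otimes N}$, with $u=(\Phi_1+\Phi_2)/\sqrt2$, has $\Theta\le C$.

At time $t\geq0$ the state is

$$\Psi=e^{i\varphi J}e^{-itK}\Psi_0 .\tag{6}$$

The unknown Ramsey phase $\varphi$ includes $-\nu t$ and the effect of any detuning. The error of a single-shot estimate $\hat\varphi$ is

$$\mathcal E=\big(\mathbb E\,|e^{i\hat\varphi}-e^{i\varphi}|^2\big)^{1/2}.\tag{7}$$

Our upper bounds hold for every $\varphi$, and our lower bound holds for the mean square over $\varphi$.

## 3. PHASE MEMORY

### 3.1 Two-Mode Case

If the $v_{\sigma\sigma'}$ are constants, then $K=\Gamma(\ell)+\chi J^2/2N$ with $\chi=v_{11}+v_{22}-2v_{12}$. The product state evolves into

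$$\Psi=e^{i\varphi J}e^{-i\kappa J^2/2}u^{\otimes N},\qquad \kappa=\chi t/N .\tag{8}$$

The operator $s$ lowers $J$ by one, so it acts on this state approximately as $e^{i(\varphi-\kappa J)}$. After the collapse the instantaneous phase is random, but its sum with $\kappa J$ is still sharp. We now show that this remains true when the clouds can deform and carry excitations.

### 3.2 The Many-Body Gas

Put $\Delta_\alpha=\Delta(f_\alpha)$ and $g_\alpha=qf_\alpha(\Phi_1+\Phi_2)$, and define

$$g=\int\Delta_\alpha g_\alpha\,dm,\qquad G=\int|g_\alpha\rangle\langle g_\alpha|\,dm .$$

Since $\|g_\alpha\|^2\le2$, we have $\ell+G\ge\gamma/2$ on the range of $q$ when $c_0\le1/4$. Set

$$\zeta=(\ell+G)^{-1}g,\qquad \chi=\int\Delta_\alpha^2\,dm-\langle g,\zeta\rangle,\qquad \kappa=\chi t/N.\tag{9}$$

The vector $\zeta$ is real, and $\|\zeta\|+|\chi|\le C$. The second term in $\chi$ accounts for the change of the cloud shapes with population.

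**Theorem 1.** *For all $N$ and $t$,*

$$\|(e^{i\kappa J}s-e^{i\varphi})\Psi\|\le C\eta_t,\qquad \eta_t=\sqrt{\Theta/N}+\Theta t/N .\tag{10}$$

*Proof.* Let $\mathcal M=1+\mathcal N+J^2/N$, so that $\mathcal M\le3N$. We write $R=O(\mathcal M^a)$ if $\|R\psi\|\le C\|\mathcal M^a\psi\|$ for all $\psi$.

For the operators below, these orders multiply. Each operator is a sum of boundedly many parts that shift $\mathcal N$ and $J$ by fixed, bounded amounts. Each part obeys the same bound as the whole, being an average of its conjugates by $e^{i(a\mathcal N+bJ)}$ with phase factors. Such shifts change $\mathcal M$ by at most a constant factor.

We have $\Gamma(qAp)=\sum_\sigma a^\dagger(qA\Phi_\sigma)a(\Phi_\sigma)$ and $\|\Gamma(qAq)\psi\|\le\|A\|\,\|\mathcal N\psi\|$. The usual bounds on creation and annihilation operators therefore give

$$\Gamma(A)=\Gamma(pAp)+\sqrt N\,(\|Ap\|+\|pA\|)\,O(\mathcal M^{1/2})+\|A\|\,O(\mathcal M).\tag{11}$$

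If $A$ conserves the internal state, then also

$$\Gamma(pAp)=N\bar A+\Delta(A)J+\|A\|\,O(\mathcal M).\tag{12}$$

For a real vector $\xi=\xi_1+\xi_2$ in the range of $q$, with $\xi_\sigma$ its part in state $\sigma$, define

$$Q(\xi)=\Gamma\Big(\sum_\sigma|\xi_\sigma\rangle\langle\Phi_\sigma|+\text{h.c.}\Big).$$

Then, with numerical constants,

$$X_\alpha=O(\mathcal M^{1/2}),\qquad \sqrt NX_\alpha=\Delta_\alpha J+Q(g_\alpha)+O(\mathcal M).\tag{13}$$

*Step 1: the excitations stay few.* Use the identity

$$\tfrac12(\mathcal NX_\alpha^2+X_\alpha^2\mathcal N)=X_\alpha\mathcal NX_\alpha+\tfrac12[X_\alpha,[X_\alpha,\mathcal N]].$$

The first term is nonnegative. The double commutator equals $N^{-1}\Gamma([f_\alpha,[f_\alpha,q]])$ and has norm at most 4. We apply this to $m_+$, and we apply $X_\alpha^2=O(\mathcal M)$ to $m_-$. With a numerical constant $C_0$,

$$\operatorname{Re}\langle\mathcal N\Psi,K\Psi\rangle\ge\gamma\|\mathcal N\Psi\|^2-\|m_+\|-C_0\|m_-\|\,\|\mathcal N\Psi\|\,\|\mathcal M\Psi\| .$$

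Take $c_0\le1/(2C_0)$. Since $K$ and $J$ are conserved, Eq. (5) gives, at all times,

$$\|\mathcal M\Psi\|\le C\Theta,\qquad\|\mathcal M^{1/2}\Psi\|\le C\sqrt\Theta .\tag{14}$$

*Step 2: the motion of $s$.* We have $[\ell,\pi]=0$ and $p[f_\alpha,\pi]p=-\Delta_\alpha\pi$. By Eq. (11),

$$[X_\alpha,s]=-N^{-1/2}\Delta_\alpha s+N^{-1}O(\mathcal M^{1/2}).$$

Also $\|[X_\alpha,[X_\alpha,s]]\|\le8/N$. Hence

$$[K,s]=-N^{-1}Zs+N^{-1}O(\mathcal M),\qquad Z=\int\Delta_\alpha\sqrt NX_\alpha\,dm .\tag{15}$$

In particular, $[K,s]=N^{-1/2}O(\mathcal M^{1/2})$.

*Step 3: the oscillating part of $Z$.* Let $P=\Gamma(z)$, where $z=\sum_\sigma|\zeta_\sigma\rangle\langle\Phi_\sigma|-\text{h.c.}$ Then $P=\sqrt N\,O(\mathcal M^{1/2})$ and $[\Gamma(\ell),P]=Q(\ell\zeta)$. Since $\overline{[f_\alpha,z]}=\langle g_\alpha,\zeta\rangle$, Eqs. (11) and (12) give

$$[X_\alpha,P]=\sqrt N\langle g_\alpha,\zeta\rangle+O(\mathcal M^{1/2}).$$

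With Eq. (13) it follows that

$$[K,P]=Q\big((\ell+G)\zeta\big)+\langle g,\zeta\rangle J+O(\mathcal M),\qquad Z=Q(g)+J\int\Delta_\alpha^2\,dm+O(\mathcal M).$$

By Eq. (9), the $Q$ terms agree, so

$$Z=\chi J+[K,P]+O(\mathcal M).\tag{16}$$

*Step 4: integration.* Put $D=(1+P/N)s$. The operators $N^{-1}P[K,s]$ and $N^{-2}JPs$ are both $N^{-1}O(\mathcal M)$. Equations (15) and (16) therefore give

$$[K,D]+\frac\chi NJD=N^{-1}O(\mathcal M).$$

By Eq. (14), the time derivative of $e^{it(K+\chi J/N)}De^{-itK}\Psi_0$ has norm at most $C\Theta/N$. The differentiation is legitimate because $\zeta$ lies in the domain of $\ell$, so that $D$ preserves the domain of $K$.

Replacing $D$ by $s$ at either end of the time interval costs $C\sqrt{\Theta/N}$. The last condition in Eq. (5) then proves Eq. (10) for $\varphi=0$. The general case follows from $s\,e^{i\varphi J}=e^{i\varphi}e^{i\varphi J}s$. ∎

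We shall also need the adjoint estimate. Suppose that $S$ lowers $J$ by one and $\|[S,S^\dagger]\|\le C/N$, as is true of $s$. Then $T=e^{i\kappa J}S$ satisfies $[T,T^\dagger]=[S,S^\dagger]$, and hence

$$\|(T^\dagger-e^{-i\varphi})\Psi\|\le\|(T-e^{i\varphi})\Psi\|+CN^{-1/2}.\tag{17}$$

For the product initial state, Theorem 1 gives $\langle s\rangle=e^{i\varphi}\cos^N(\kappa/2)+O(\eta_t)$, which is the known collapse [3]. The phase is still present in the correlation between $s$ and $J$. The difficulty is that these two operators do not commute.

## 4. READING THE PHASE

Write $\tau=|1\rangle\langle2|$ and $2\tau=\tau^x+i\tau^y$, with $\tau^x,\tau^y$ self-adjoint. Pulses and detection are taken to be instantaneous.

### 4.1 One Image

Apply a $\frac\pi2$-pulse with local phase $\vartheta(x)$ and take a state-resolved image. This records each position $x_j$ and the value $\pm1$ of $\tau_j^\vartheta=e^{-i\vartheta(x_j)}\tau_j+\text{h.c.}$ The sequence of Ref. [1] corresponds to constant $\vartheta$.

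Define the effective number $k$ of atoms in the overlap region, and a weight $w$ concentrated there:

$$k=N\int\frac{\phi_1^2\phi_2^2}{\phi_1^2+\phi_2^2}\,dx,\qquad w=\frac{2\phi_1\phi_2}{\phi_1^2+\phi_2^2}.$$

From the same image, form the two numbers

$$B=\frac1k\sum_jw(x_j)e^{i\vartheta(x_j)}\tau_j^\vartheta,\qquad \tilde J=\frac12\sum_j\frac{\phi_2^2-\phi_1^2}{\phi_1^2+\phi_2^2}(x_j).$$

The first is the fringe signal. The second estimates $J$ from the positions alone. Put $b_0=\frac N{2k}\int e^{2i\vartheta}w\phi_1\phi_2\,dx$, so that $|b_0|\le1$.

**Theorem 2.** *If $k\ge\Theta$, then*

$$\Big(\mathbb E\,\big|B-e^{i(\varphi-\kappa\tilde J)}-b_0e^{-i(\varphi-\kappa\tilde J)}\big|^2\Big)^{1/2}\le C\sqrt\Theta\,\Big(\frac1{\sqrt k}+\frac{t\sqrt k}{N}\Big).\tag{18}$$

*Proof.* Apply Eq. (11) to $A=we^{i\vartheta}\tau^\vartheta$. Here $pAp=(2k/N)(\pi+b_0\pi^\dagger)$ and $\|A\|\le1$, while $\|Ap\|^2$ and $\|pA\|^2$ are at most $4k/N$. With Eq. (14),

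$$\|(B-s-b_0s^\dagger)\Psi\|\le C(\sqrt{k\Theta}+\Theta)/k .$$

Next, $\tilde J-J=\Gamma(A')$, where $A'$ multiplies state 1 by $\phi_2^2/(\phi_1^2+\phi_2^2)$ and state 2 by $-\phi_1^2/(\phi_1^2+\phi_2^2)$. One finds $\bar{A'}=0$, $\Delta(A')=-2k/N$ and $\|A'p\|^2\le k/N$. Equations (11), (12) and (14) give

$$\|(\tilde J-J)\Psi\|\le C(\sqrt{k\Theta}+\Theta).$$

By Eqs. (10) and (17), and because $|\kappa|\le C\eta_t$, the vectors $s\Psi$ and $s^\dagger\Psi$ lie within $C\eta_t$ of $e^{i(\varphi-\kappa J)}\Psi$ and $e^{-i(\varphi-\kappa J)}\Psi$, respectively. Since $J$ and $\tilde J$ commute, replacing one by the other costs at most $|\kappa|\,\|(\tilde J-J)\Psi\|$. For $\Theta\le k\le N/2$, each of these errors is bounded by the right side of Eq. (18). ∎

For a uniform pulse with $\vartheta=0$, every shot therefore lies near the full-contrast fringe $B=2\cos(\varphi-\kappa\tilde J)$, even when the average of $B$ has vanished.

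If the pulse phase is chosen so that $b_0=0$, one shot determines the phase. For example, take $\vartheta=0$ on one half of the overlap region and $\vartheta=\pi/2$ on the other. The estimate $\hat\varphi=\arg B+\kappa\tilde J$ then has error at most twice the bound (18). For $k$ of order $N/t$, with $t\le N/\Theta$, this gives

$$\mathcal E\le C\sqrt{\Theta t/N}.$$

The constant does not depend on the overlap, so the trap offset may be chosen according to $N$ and $t$. For two copies of a harmonic trap, $\gamma$ is uniform in the offset. Indeed, each operator in Eq. (3) is a translated oscillator plus a uniformly bounded potential. The eigenvalues are continuous under weak-\* limits of such potentials, and every limit has a simple ground state.

Here which-path information extends the phase memory. The atoms whose positions reveal their state supply the number needed to interpret the fringe of the others.

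### 4.2 Feedforward

We now keep the traps fixed and let constants depend also on the overlap $\lambda=\int\phi_1\phi_2\,dx$. No spatial resolution is needed. The readout has two steps.

1. Extract two random samples of $k$ atoms each. Measure the average $\xi_x$ of $\tau^x$ in one and the average $\xi_y$ of $\tau^y$ in the other. Write $\xi_x+i\xi_y=\varrho e^{i\theta}$ with $\varrho\geq0$.

2. For the remaining $n=N-2k$ atoms, let $J'$ be the imbalance and let $b=b_x+ib_y$ be the average of $2\tau$. Define self-adjoint operators $U,Y$ by $U+iY=e^{-i\theta}b/\lambda$, and measure $\kappa J'+Y$.

The observable in the second step is one fixed spin component, summed over the atoms. It is measured by a uniform pulse of angle $\arctan[2/(n\lambda\kappa)]$, with phase set by $\theta$, followed by a count of the two populations. The estimate is

$$\hat\varphi=\theta+\kappa J'+Y.\tag{19}$$

The idea is that $Y$ is the sine of the error made in the first step. Adding it cancels that error up to a cubic remainder, of size $k^{-3/2}$. The price is that the imbalance of the samples is unknown, which costs $|\kappa|\sqrt k$. These two errors balance at $k=|\kappa|^{-1/2}$.

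**Theorem 3.** *Let $N\ge6$, $|\kappa|\le1$ and $k=\lceil\min(|\kappa|^{-1/2},N^{1/3})\rceil$. Then*

$$\mathcal E\le C\big(|\kappa|^{3/4}+\eta_t\big).\tag{20}$$

*In particular, for fixed $\Theta$ and fixed $\chi\ne0$, the error is $O(N^{-1/2}+|\kappa|^{3/4})$.*

*Proof.* By symmetry we may take the samples to be the first $2k$ atoms. The quantities $\xi_x,\xi_y,\varrho,\theta$ are then operators that commute with each other and with all operators on the remaining atoms, and

$$\mathcal E=\|(e^{i\hat\varphi}-e^{i\varphi})\Psi\| .$$

Note that $n\ge N/3\ge k$ and $\|[U,Y]\|\le C/N$. In this proof, $O(1/N)$ refers to the operator norm.

*Step 1: the samples represent the rest.* Let $D_a=b_a-\xi_a$ for $a=x,y$. We claim that for every normalized symmetric state,

$$\|D_aD_{a'}D_{a''}\Psi\|\le Ck^{-3/2}.\tag{21}$$

Write $D_a=\sum_jc_j^a\tau_j^a$. The coefficients satisfy $\sum_jc_j^a=0$, $\sum_j|c_j^a|=2$ and $|c_j^a|\le1/k$.

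By symmetry, $\langle\tau^{a_1}_{j_1}\cdots\tau^{a_6}_{j_6}\rangle$ depends on the six indices only through their pattern of coincidences. By inclusion and exclusion, it is a combination with bounded coefficients of the functions "the indices are constant on each block of $\Pi$," where $\Pi$ runs over the partitions of $\{1,\dots,6\}$.

When summed against the coefficients, each such function factorizes over its blocks. A block of size one gives zero, and a block of size $r\ge2$ gives at most $2k^{1-r}\le2k^{-r/2}$. The expectation of any product of six $D$'s is therefore $O(k^{-3})$, which proves Eq. (21).

*Step 2: the remaining atoms keep the phase.* Equation (11) gives $N^{-1}\Gamma(2\tau)=\lambda s+N^{-1/2}O(\mathcal M^{1/2})$. This operator differs from $b$ by at most $8k/N$ in norm. With $T=e^{i\kappa J}b/\lambda$, Theorem 1 therefore gives

$$\|(T-e^{i\varphi})\Psi\|\le C\eta_t.\tag{22}$$

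Now $T^\dagger T=U^2+Y^2+O(1/N)$, and

$$T^\dagger T-1=T^\dagger(T-e^{i\varphi})+e^{i\varphi}(T^\dagger-e^{-i\varphi}).$$

By Eq. (17), it follows that $\|(U^2+Y^2-1)\Psi\|\le C\eta_t$.

*Step 3: the remainder is cubic.* We show that

$$\|(e^{iY}-U-iY)\Psi\|\le C(k^{-3/2}+\eta_t).\tag{23}$$

Both $Y$ and $U-\varrho/\lambda$ are linear combinations of $D_x$ and $D_y$, with bounded coefficients that commute with them. Put

$$R=U-1+\tfrac12Y^2,\qquad S=U-\varrho/\lambda-\tfrac12Y^2,\qquad\Lambda=1+\varrho/\lambda\ge1 .$$

Multiplying out gives

$$(\Lambda+S)R=(U^2+Y^2-1)-\tfrac14Y^4+O(1/N).$$

Call the right side $R_0$. Steps 1 and 2 give $\|R_0\Psi\|\le C(k^{-3/2}+\eta_t)$. Iterating $R=\Lambda^{-1}R_0-\Lambda^{-1}SR$ gives

$$R=\sum_{l=0}^2(-S/\Lambda)^l\Lambda^{-1}R_0-\Lambda^{-3}S^3R .$$

We have $S^3R=RS^3+O(1/N)$. Every term of $S^3$ contains at least three factors $D_a$, so $\|S^3\Psi\|\le Ck^{-3/2}$. Hence $\|R\Psi\|\le C(k^{-3/2}+\eta_t)$.

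Finally, $\|(e^{iY}-1-iY+\frac12Y^2)\Psi\|\le\frac16\|Y^3\Psi\|\le Ck^{-3/2}$. This proves Eq. (23).

*Step 4: assembly.* Since $\|[J',Y]\|\le C$,

$$\|e^{i(\kappa J'+Y)}-e^{i\kappa J'}e^{iY}\|\le C|\kappa| .$$

Together with Eq. (23), this shows that $e^{i\hat\varphi}\Psi$ lies within $C(|\kappa|+k^{-3/2}+\eta_t)$ of

$$e^{i\kappa J'}\lambda^{-1}b\,\Psi=e^{i\kappa(J'-J)}T\Psi .$$

By Eq. (22), this vector lies within $C\eta_t+|\kappa|\,\|(J-J')\Psi\|$ of $e^{i\varphi}\Psi$. Symmetry and Eq. (5) give

$$\|(J-J')\Psi\|^2\le\frac k2+\frac{4k^2\langle J^2\rangle}{N(N-1)}\le C\Big(k+\frac{k^2\Theta}N\Big).$$

Our choice of $k$ satisfies $|\kappa|k\le2$, $|\kappa|\sqrt k\le2|\kappa|^{3/4}$ and $k^{-3/2}\le|\kappa|^{3/4}+N^{-1/2}$. Equation (20) follows. ∎

Theorem 3 keeps the error at the projection-noise scale $N^{-1/2}$ until $t\sim N^{1/3}$, and keeps it small for all $t\ll N$.

## 5. THE LIMIT OF SINGLE-ATOM READOUT

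One might hope to lower the error by adding further rounds of feedforward. We now show that they cannot improve the exponent.

Call a measurement *separable* if each of its effects is a sum or integral of tensor products of positive one-atom operators. This includes any sequence of pulses, outcoupling, free flight and imaging, with each operation chosen according to earlier results. To see this, let the observer know which atom gave each count, which can only help. Every Kraus operator is then a tensor product. What is excluded is the use of interactions or other entangling resources during the readout.

**Theorem 4.** *Let $\Psi$ be the two-mode state (8), with $\varphi$ uniformly distributed and $|\kappa|\le1/12$. There is a numerical constant $c>0$ such that, for every $N$, every separable measurement and every estimator,*

$$\mathcal E\ge\max\big\{(N+1)^{-1/2},\ c|\kappa|^{3/4}\big\}.\tag{24}$$

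Together with Theorem 3, this shows that the optimal error for the state (8) is of exact order $N^{-1/2}+|\kappa|^{3/4}$. An unrestricted measurement could undo the twisting and reach order $N^{-1/2}$, so the second term is the cost of separability.

We need an elementary lemma.

**Lemma.** *Let $0<\delta\le1/6$, and let $F$ be a real $C^3$ function with $\frac12\le F'+F'''\le\frac32$ on $[-\delta,\delta]$. There is a numerical constant $c_1>0$ such that, for every real $F_0$,*

$$\int_{-\delta}^\delta|e^{iF}-e^{iF_0}|^2\,dz\ge c_1\delta^7 .$$

*Proof.* Put $a=10^{-4}$, and let $I_0$ be the set where $F$ lies within $a\delta^3$ of $F_0+2\pi\mathbb Z$. It suffices to show that the complement of $I_0$ has length at least $\delta/4$. Let $L=\max|F'|$.

Suppose first that $L\le1/4$. Then $F'''\ge1/4$, and $F$ comes near at most one point of $F_0+2\pi\mathbb Z$. If $|I_0|\ge\delta$, choose four points of $I_0$ at mutual distances at least $\delta/3$. The third divided difference of $F$ at these points is at least $1/24$ by the mean value theorem, but at most $108a$ by the definition of $I_0$. This is a contradiction, so $|I_0|<\delta$.

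Suppose next that $L>1/4$. Then $|F'''|\le7L$, so $F'$ differs from its linear interpolant between the endpoints by at most $7L\delta^2/2\le L/8$. The interpolant has modulus at least $7L/8$ at one endpoint, and keeps at least half that value on the adjoining subinterval of length $\delta/2$.

On this subinterval $|F'|\ge L/4$. There $F$ comes near at most $L\delta/4\pi+2$ points of $F_0+2\pi\mathbb Z$, each for a length at most $8a\delta^3/L$. The total is less than $\delta/4$. ∎

*Proof of Theorem 4.* Restrict each atom to the span of $\Phi_1,\Phi_2$ and refine the measurement to rank one. This gives

$$1=\int|e_\omega\rangle\langle e_\omega|\,d\omega$$

on $(\mathbb C^2)^{\otimes N}$, where each $e_\omega$ is a product vector. Write $W_\omega=e^{i\hat\varphi(\omega)}$. We suppress $\omega$ from now on. The amplitude of an outcome in an *untwisted* state factorizes:

$$P(z)=\langle e,e^{izJ}u^{\otimes N}\rangle=\prod_ja_j(z),\qquad a_j(z)=\alpha_je^{-iz/2}+\beta_je^{iz/2}.$$

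*Step 1: removal of the twist.* Expand $u^{\otimes N}=\sum_nc_n|n\rangle$ in normalized eigenvectors of $J$, with $c_n\ge0$, and put $p_n=c_n\langle e|n\rangle$. Both sequences vanish for $|n|>N/2$. Applying Parseval's identity first in $\varphi$ and then in $z$ gives, exactly,

$$\begin{aligned}\mathcal E^2&=\int d\omega\sum_n\big|Wp_n-e^{i\kappa(n-1/2)}p_{n-1}\big|^2\\&=\int d\omega\int_0^{2\pi}\frac{dz}{2\pi}\,\big|WP(z)-e^{i(z+\kappa/2)}P(z+\kappa)\big|^2.\end{aligned}\tag{25}$$

Since $\int|p_n|^2d\omega=c_n^2$, the first line is at least $\sum_n(c_n-c_{n-1})^2$. We have $\sum_n(n-\frac12)(c_n^2-c_{n-1}^2)=-1$ and $\sum_n(n\pm\frac12)^2c_n^2=(N+1)/4$. The Cauchy–Schwarz inequality now gives $\mathcal E^2\ge1/(N+1)$.

For the second bound we may assume $\kappa>0$, by complex conjugation. Precede the measurement by a rotation $e^{i\beta J}$ with $\beta$ uniform, and subtract $\beta$ from the estimate. This preserves both separability and $\mathcal E$, and it makes the $\omega$ integral in Eq. (25) independent of $z$. Thus, for every $z$,

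$$\int\big|WP(z)-e^{i(z+\kappa/2)}P(z+\kappa)\big|^2d\omega=\mathcal E^2.\tag{26}$$

*Step 2: an accurate readout learns little from the individual atoms.* Put

$$r=\lceil\kappa^{-3/4}/12\rceil,\qquad\delta=r\kappa .$$

Then $r\le2\kappa^{-3/4}$ and $\max(\kappa,\kappa^{1/4}/12)\le\delta\le1/6$. Let $\epsilon\le1/2$ be a small numerical constant, fixed below. If $h=r\mathcal E$ exceeds $\epsilon/4$, the theorem follows. So suppose $h\le\epsilon/4$.

By Eq. (26) and the triangle inequality, the unit vectors $|P(\pm\delta)|$ and $|P(0)|$ in $L^2(d\omega)$ are at distance at most $h$. Hence

$$\int|P(0)P(\pm\delta)|\,d\omega\ge1-h^2/2 .$$

Now prepare each atom independently with phase $0$ or $\pm\delta$, with equal probabilities. The outcome density of this mixed state is $\prod_j\frac12(|a_j(0)|^2+|a_j(\pm\delta)|^2)$, and it integrates to one.

Where $P(0)P(\pm\delta)\neq0$, put $y_j^\pm=|a_j(\pm\delta)/a_j(0)|$ and $\Sigma_\pm=\sum_j(y_j^\pm-1)^2/y_j^\pm$. The density then equals

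$$|P(0)P(\pm\delta)|\prod_j\Big[1+\frac{(y_j^\pm-1)^2}{2y_j^\pm}\Big]\ \ge\ |P(0)P(\pm\delta)|\,\big(1+\tfrac12\Sigma_\pm\big).$$

Therefore $\int|P(0)P(\pm\delta)|\,\Sigma_\pm\,d\omega\le h^2$.

Apply Chebyshev's and Markov's inequalities under the probability measure $|P(0)|^2d\omega$. Outside a set of probability at most $6h^2/\epsilon^2<1/2$, we have for both signs

$$\big|\,|P(\pm\delta)/P(0)|-1\big|\le\epsilon,\qquad\Sigma_\pm\le\epsilon^2.\tag{27}$$

Call these outcomes good.

*Step 3: good outcomes are regular on an interval.* Fix a good outcome. In this step all constants are numerical. Define

$$x_j(z)=\Big|\frac{a_j(z)}{a_j(0)}\Big|^2-1=A_j(\cos z-1)+B_j\sin z,\qquad A_j^2+B_j^2=\frac{4|\alpha_j\beta_j|^2}{|a_j(0)|^4}.$$

Equation (27) gives $\sum_jx_j(\pm\delta)^2\le C\epsilon^2$. Solving for $A_j$ and $B_j$ in terms of $x_j(\pm\delta)$ yields

$$\sum_j(A_j^2+B_j^2)\le C\epsilon^2\delta^{-4}.$$

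It also yields $x_j(z)=d_+(z)x_j(\delta)+d_-(z)x_j(-\delta)$, where

$$d_\pm(z)=\frac{1-\cos z}{2(1-\cos\delta)}\pm\frac{\sin z}{2\sin\delta}.$$

For $|z|\le2\delta$ we have $|d_\pm|\le3$, so $\sum_jx_j(z)^2\le C\epsilon^2$. Expanding the logarithms gives

$$\log\Big|\frac{P(z)}{P(0)}\Big|=\sum_\pm d_\pm(z)\log\Big|\frac{P(\pm\delta)}{P(0)}\Big|+O(\epsilon^2)=O(\epsilon).$$

For small $\epsilon$ we conclude that $|x_j(z)|\le\frac12$ and $\frac12\le|P(z)/P(0)|\le2$ whenever $|z|\le2\delta$.

*Step 4: the phase of a good outcome must bend.* Put $G_j=(\log a_j)''=-\alpha_j\beta_j/a_j^2$. From $a_j''=-a_j/4$ one obtains

$$G_j+G_j''=-6G_j^2.\tag{28}$$

For $|z|\le2\delta$, Step 3 gives

$$\sum_j|G_j(z)|^2\le\sum_j(A_j^2+B_j^2)\le C\epsilon^2/\kappa .$$

For $|z|\le\delta$, define

$$F(z)=z+\frac\kappa2+\operatorname{Im}\sum_j\int_z^{z+\kappa}\frac{a_j'}{a_j}\,dz' .$$

By Eq. (28),

$$F'+F'''=1-6\operatorname{Im}\sum_j\int_z^{z+\kappa}G_j^2\,dz'=1+O(\epsilon^2).$$

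We now fix $\epsilon$ so small that Step 3 holds and the right side lies in $[\frac12,\frac32]$. The Lemma then applies to $F$.

By the definition of $F$,

$$e^{i(z+\kappa/2)}P(z+\kappa)=\rho\,e^{iF(z)}P(z),\qquad\rho=|P(z+\kappa)/P(z)|\ge\tfrac14 .$$

Also $|W-\rho e^{iF}|^2=(1-\rho)^2+\rho|W-e^{iF}|^2$. Average Eq. (26) over $|z|\le\delta$ and keep only the good outcomes. This gives

$$\mathcal E^2\ge\frac1{32\delta}\int_{\rm good}|P(0)|^2\int_{-\delta}^\delta|W-e^{iF(z)}|^2\,dz\,d\omega\ge\frac{c_1}{64}\,\delta^6 .$$

Since $\delta\ge\kappa^{1/4}/12$, Eq. (24) follows. ∎

## 6. ADDITIONAL DIRECTIONS

### 6.1 Counting and Calibration

Both readouts require that $N$ and $\chi$ be known. Using a value $\tilde\kappa$ in place of $\kappa$ adds at most $|\tilde\kappa-\kappa|\sqrt{N\Theta}$ to Eq. (10).

The one-image scheme tolerates errors of order $\sqrt k$ atoms in $\tilde J$ and in $kB$. Feedforward is more demanding. An error of one atom in the final count shifts $\hat\varphi$ by $[\kappa^2+4/(n\lambda)^2]^{1/2}$. For $|\kappa|\ge N^{-2/3}$, the $3/4$ law therefore calls for a resolution of order $|\kappa|^{-1/4}$ atoms.

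### 6.2 Beyond the Present Model

Theorems 1–3 concern mean-field scaling with bounded interactions and no atom loss. Contact interactions in the dilute limit are not covered. The theorems also start from clouds that have already settled, so they do not derive the damping seen in Ref. [1] or identify the cause of its 150 ms limit.

Excitations reduce the guaranteed memory time from $N$ to $N/\Theta$. This exceeds the collapse time when $\Theta\ll\sqrt N$, which leaves the case of a macroscopic thermal fraction open.

Theorem 4 concerns the two-mode state, which is an exact solution within the class (1)–(5). It shows that Theorem 3 cannot be improved over that class. We have not proved the converse separately for each finite-range interaction.

## REFERENCES

1. E. A. Cornell, D. S. Hall, M. R. Matthews and C. E. Wieman, J. Low Temp. Phys. **113**, 151 (1998); D. S. Hall *et al.*, Phys. Rev. Lett. **81**, 1543 (1998).
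2. M. Egorov *et al.*, Phys. Rev. A **84**, 021605 (2011).
3. E. M. Wright, D. F. Walls and J. C. Garrison, Phys. Rev. Lett. **77**, 2158 (1996); M. Lewenstein and L. You, Phys. Rev. Lett. **77**, 3489 (1996); A. Sinatra and Y. Castin, Eur. Phys. J. D **8**, 319 (2000).
4. G.-B. Jo *et al.*, Phys. Rev. Lett. **98**, 030407 (2007); T. Berrada *et al.*, Nat. Commun. **4**, 2077 (2013).
5. C. M. Caves, Phys. Rev. Lett. **54**, 2465 (1985). For optimized squeezing in condensates, see J. Grond *et al.*, arXiv:1002.0265, and I. Tikhonenkov, M. G. Moore and A. Vardi, arXiv:1008.4114.
6. A. Widera *et al.*, Phys. Rev. Lett. **100**, 140401 (2008); E. Davis, G. Bentsen and M. Schleier-Smith, Phys. Rev. Lett. **116**, 053601 (2016). Controlled twists are combined with adaptive readout by T. G. Thurtell and A. Miyake, arXiv:2603.14095.
7. K. Gietka, P. Szańkowski, T. Wasak and J. Chwedeńczuk, arXiv:1507.02182; T. J. Volkoff and M. J. Martin, arXiv:2207.11462. For pure states, adaptive local measurements attain the quantum Fisher information: S. Zhou, C.-L. Zou and L. Jiang, Quantum Sci. Technol. **5**, 025005 (2020).
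8. N. Benedikter, C. Boccato and U. Morellini, arXiv:2611.23493.
9. J. P. Gordon and L. F. Mollenauer, Opt. Lett. **15**, 1351 (1990); A. P. T. Lau and J. M. Kahn, J. Lightwave Technol. **25**, 3008 (2007).
10. P. Kunkel *et al.*, arXiv:1904.01471; M. Prüfer *et al.*, arXiv:2408.07002.
11. H. M. Wiseman, Phys. Rev. Lett. **75**, 4587 (1995); J. Borregaard and A. S. Sørensen, Phys. Rev. Lett. **111**, 090801 (2013).
12. H. J. Kimble, Yu. Levin, A. B. Matsko, K. S. Thorne and S. P. Vyatchanin, Phys. Rev. D **65**, 022002 (2001).
13. M. Kitagawa and M. Ueda, Phys. Rev. A **47**, 5138 (1993).
14. R. Seiringer, Commun. Math. Phys. **306**, 565 (2011).
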